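\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}

\title[Orbital counting without coding]{Orbital counting and Poincar\'e series for strongly hyperbolic metrics, without coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F67; Secondary 37C30, 37D40}
\keywords{Orbital counting, strongly hyperbolic metric, Poincar\'e series}

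\begin{document}

\begin{abstract}
We give a short proof of Cantrell's orbital counting theorem for strongly hyperbolic metrics on hyperbolic groups, including the polynomial error term, and of his theorem on the associated Poincar\'e series. The proof uses one explicit operator on functions on the group: a weighted sum of the left translations by the elements of a large ball. It needs no automaton, flow or boundary measure, and the estimate behind the error term is proved directly from a Harnack inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be a non-elementary hyperbolic group with identity $o$, and let $\Dc_\G$ be the set of left-invariant hyperbolic metrics on $\G$ that are quasi-isometric to a word metric. For $d\in\Dc_\G$, the orbital counting problem asks for the behaviour of
\[
N(T)=\#\{x\in\G : d(o,x)<T\} \quad \text{as } T\to\infty.
\]
When $d$ comes from an action on a $\mathrm{CAT}(-1)$ space there are two classical approaches. One, developed in great generality by Roblin \cite{Roblin}, deduces an asymptotic formula from mixing of the geodesic flow. The other, found in the work of Lalley \cite{Lalley} and of Pollicott and Sharp \cite{PS98}, codes the group by a subshift of finite type. Transfer operators on the subshift then give access to the Poincar\'e series
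\[
\eta(s)=\sum_{x\in\G}e^{-s\,d(o,x)}.
\]
The abscissa of convergence of this series is the exponential growth rate
\[
\delta=\limsup_{T\to\infty}\frac1T\log N(T)\in(0,\infty).
\]

Cantrell \cite{Cantrell} combined the two approaches to treat all metrics that are strongly hyperbolic in the sense of Nica and \v{S}pakula \cite{NS} (Definition \ref{def.sh} below). This class includes the Green metrics of admissible, symmetric, finitely supported random walks. Our aim is to give a simpler proof of his results, which we now state.

Write $\ell_d[x]=\lim_{n}d(o,x^n)/n$ for the translation length of the conjugacy class of $x$. The length spectrum of $d$ is \emph{non-arithmetic} if no set $a\Z$ with $a\in\R$ contains all of these numbers. As in \cite{Cantrell}, we call $\beta\in\R$ \emph{badly approximable} if, for some $\alpha>2$, the numbers $q^{\alpha}|\beta-p/q|$ with $p,q\in\Z$ and $q>0$ are bounded away from zero.

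\begin{theorem}[Cantrell]\label{thm.count}
Let $d\in\Dc_\G$ be strongly hyperbolic with non-arithmetic length spectrum. Then there is $C_0>0$ such that
\[
N(T)\sim C_0e^{\delta T}\quad\text{as }T\to\infty.
\]
If two positive translation lengths have a badly approximable ratio, then for some $\kappa>0$
\[
N(T)=C_0e^{\delta T}\bigl(1+O(T^{-\kappa})\bigr)\quad\text{as }T\to\infty.
\]
\end{theorem}

\begin{theorem}[Cantrell]\label{thm.series}
Let $d\in\Dc_\G$ be strongly hyperbolic with non-arithmetic length spectrum. Then $\eta$ continues meromorphically to a neighbourhood of the half-plane $\re s\ge\delta$. Its only pole in this half-plane is $s=\delta$, which is simple and has positive residue.
\end{theorem}

The main difficulty in \cite{Cantrell} is that the Cannon automaton of $\G$ need not be strongly connected. The components that matter for $d$ are identified using Manhattan curves, Patterson--Sullivan measures and the Mineyev flow, through the results of Cantrell and Tanaka \cite{CT1,CT2}, together with growth quasi-tightness \cite{AL}. Powers of conjugacy classes are then realised as loops in these components, and the error term is obtained by applying Dolgopyat's theorem \cite{Dolgopyat} to them. Related later work also relies on a coding \cite{BP} or on mixing of a flow \cite{BCZZ}.

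We avoid this difficulty by not coding the group. A coding provides one path from each element of $\G$ back to the identity, but for counting purposes a random path is just as good. We use the Markov chain that moves from $x$ to $gx$, for $g$ in a large ball, with probability proportional to $e^{-\lambda d(o,gx)}$, and that can be killed only near $o$. Here $\lambda>\delta$ is fixed. Transposing its transition matrix and conjugating by $e^{-s\,d(o,\cdot)}$ gives an operator $L_s$. Every step in the ball is allowed from every point, so there are no components to compare and every group element can be traced out by the chain. The proof has three steps.
\begin{enumerate}
\item A change of variables expresses $\eta(s)$ through finitely many values of $(I-L_s)^{-1}\one$. If the ball is large then $L_s$ contracts a H\"older seminorm, and so $\eta$ continues meromorphically past $\re s=\delta$.
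\item The leading Laurent coefficient of $(I-L_s)^{-1}\one$ at $\delta$ is a positive eigenfunction of $L_\delta$. It follows that the pole at $\delta$ is simple.
\item A Harnack inequality shows that if $L_{\delta+it}$ nearly fixes a function, then $e^{it\ell_d[\gamma]}$ is close to $1$ for any given $\gamma\in\G$. This one estimate excludes other poles on the critical line and also gives the error term.
\end{enumerate}

Several ingredients have well known precedents. Operators for random walks that contract H\"older seminorms on average go back to Le Page \cite{LePage}, and were used for hyperbolic groups by Bj\"orklund \cite{Bjorklund}. Our seminorm is a Lipschitz seminorm for a metric of the kind introduced by Floyd \cite{Floyd}. Step (3) is a version of Dolgopyat's idea of testing approximate eigenfunctions along periodic orbits \cite{Dolgopyat}, which Boyer \cite{Boyer} adapted to products of random matrices. Pollicott and Sharp \cite{PS01} used such estimates to obtain polynomial error terms. Our contribution is the operator $L_s$, for which these ideas can be carried out in full in a few pages.

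\begin{remark}
Apart from basic coarse geometry, the only results we quote are the four classical theorems of analysis in Section \ref{sec.tools}. The counting results for Green metrics, $\mathrm{CAT}(-1)$ spaces and Anosov representations in \cite{Cantrell} are deduced there from Theorem \ref{thm.count}. That paper also proves weak mixing of the Mineyev flow and correlation asymptotics for pairs of metrics, which we do not discuss.
\end{remark}

Section \ref{sec.prelim} collects the preliminaries. Steps (1)--(3) are carried out in Section \ref{sec.operator}, and the two theorems are deduced in Section \ref{sec.proofs}.

\section{Preliminaries}\label{sec.prelim}

\subsection{Hyperbolic groups and metrics}
We refer to \cite{GH} for background, and use the formulation of strong hyperbolicity adopted in \cite{Cantrell}.

\begin{definition}\label{def.sh}
A metric $d\in\Dc_\G$ is \emph{strongly hyperbolic} if there are $c,r_0>0$ with the following property. Whenever $x,x',y,y'\in\G$ and $r\ge r_0$ satisfy $d(x,y)+d(x',y')-d(x,x')-d(y,y')\ge r$, we have
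\[
|d(x,y)+d(x',y')-d(x',y)-d(x,y')|\le e^{-cr}.
\]
\end{definition}

We fix such a metric $d$ and its constant $c$ for the rest of the paper. Put
\[
|x|=d(o,x)\quad\text{and}\quad b_g(x)=|gx|-|x|\qquad\text{for }g,x\in\G,
\]
so that $|b_g(x)|\le|g|$. Balls for $d$ are finite. The letter $C$ denotes a positive constant that may change from line to line. The following two facts are standard; for versions of the second see \cite{AL,GMM}.

\begin{lemma}\label{lem.geom}
There is $K\ge1$ such that the following hold.
\begin{enumerate}
\item For every $x\in\G$ there are points $o=x_0,x_1,\dots,x_m=x$ in $\G$ with $|d(x_i,x_j)-(j-i)|\le K$ for all $i\le j$.
\item For all $x,y\in\G$ there is $a\in\G$ with $|a|\le K$ and $|xay|\ge|x|+|ay|-K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every hyperbolic metric space embeds isometrically in a geodesic hyperbolic space \cite[Theorem 4.1]{BS}. By the Morse lemma in that space, a geodesic from $o$ to $x$ stays uniformly close to a word geodesic from $o$ to $x$, and hence to $\G$. Sampling it at integer times and at its endpoint gives (1).

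If (2) fails for every $K$, there are $x_n,y_n\in\G$ such that the Gromov product
\[
(x_n^{-1}\mid ay_n)_o=\tfrac12\bigl(|x_n|+|ay_n|-|x_nay_n|\bigr)
\]
tends to infinity for every $a\in\G$. Along a subsequence, $x_n^{-1}$ and $y_n$ converge to points $\xi$ and $\zeta$ of $\partial\G$, and then $a\zeta=\xi$ for all $a$. This is impossible, because a non-elementary hyperbolic group fixes no point of its boundary. Both properties persist when $K$ is increased.
\end{proof}

We call a sequence as in (1) a \emph{chain} for $x$, and we set $S=\{a\in\G:|a|\le K+1\}$. The increments $x_i^{-1}x_{i+1}$ of a chain lie in $S$. In particular, $x$ is a product of at most $|x|+K$ elements of $S$.

\subsection{H\"older functions on the group}
For $f:\G\to\C$ let
\[
[f]=\sup_{x\in\G,\ a\in S}e^{c|x|}\,|f(xa)-f(x)|\quad\text{and}\quad\|f\|=\|f\|_\infty+[f].
\]
The functions with $\|f\|<\infty$ form a Banach algebra $\Bc$, which contains the constant function $\one$ and all finitely supported functions. It is immediate that $[f(g\,\cdot)]\le e^{c|g|}[f]$ for $g\in\G$, and that $[\Phi\circ f]\le\mathrm{Lip}(\Phi)[f]$ if $\Phi$ is Lipschitz on the range of $f$.

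\begin{lemma}\label{lem.holder}
The space $\Bc$ has the following properties.
\begin{enumerate}
\item It contains $b_g$ for every $g\in\G$.
\item If $|xy|\ge|x|+|y|-r$, then $|f(xy)-f(x)|\le Ce^{cr}e^{-c|x|}[f]$ for all $f\in\Bc$.
\item Its unit ball is totally bounded for $\|\cdot\|_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $a\in S$ and apply Definition \ref{def.sh} to the points $g^{-1},o,xa,x$, in this order. The first expression in the definition is $|gxa|+|x|-|g|-|a|\ge2(|x|-|g|-|a|)$. For all but finitely many $x$ we may therefore take $r=|x|$, which gives $|b_g(xa)-b_g(x)|\le e^{-c|x|}$.

(2) Let $y_0,\dots,y_m$ be a chain for $y$. Then
\[
|xy_i|\ge|xy|-d(y_i,y)\ge|x|+(m-K)-r-(m-i+K)=|x|+i-r-2K.
\]
Now sum the inequalities $|f(xy_{i+1})-f(xy_i)|\le e^{-c|xy_i|}[f]$ over $i$.

(3) Fix $n\ge1$. If $|x|>n+K$, a chain for $x$ has more than $n$ steps. Applying (2) with $r=3K$ to the product $x=x_n(x_n^{-1}x)$ gives $|f(x)-f(x_n)|\le Ce^{-cn}[f]$. Thus a function in the unit ball is determined, up to a uniform error $Ce^{-cn}$, by its values on the finite set $\{x:|x|\le n+K\}$.
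\end{proof}

Part (1) is the only place where we use strong hyperbolicity.

\subsection{Tools from analysis}\label{sec.tools}
We use the following classical results.

\smallskip\noindent
\emph{Hennion's theorem} \cite{Hennion}. Let $(X,\|\cdot\|)$ be a Banach space whose unit ball is totally bounded for a second norm $\|\cdot\|'$. Let $L$ be a linear operator on $X$, bounded for both norms, such that $\|Lf\|\le r\|f\|+C\|f\|'$ for all $f$, where $r<1$. Then $L$ has essential spectral radius at most $r$. In particular, $I-L$ is Fredholm of index zero.

\smallskip\noindent
\emph{The analytic Fredholm theorem} \cite[Appendix C]{DZ}. If a holomorphic family of Fredholm operators on a connected open subset of $\C$ is invertible at one point, then it is invertible off a discrete set and its inverse is meromorphic.

\smallskip\noindent
\emph{Landau's theorem} \cite[Chapter II]{Widder}. The Laplace--Stieltjes transform of a non-decreasing function on $[0,\infty)$ is singular at its abscissa of convergence, when this is finite. Hence $\eta(s)=\int e^{-sT}\,dN(T)$ has no holomorphic continuation to a neighbourhood of $\delta$.

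\smallskip\noindent
\emph{The Wiener--Ikehara theorem} \cite[Chapter V]{Widder}. Let $N\ge0$ be non-decreasing, with Laplace--Stieltjes transform $\eta$ convergent on $\re s>\delta>0$. If $\eta(s)-r/(s-\delta)$ extends continuously to $\re s\ge\delta$, then $e^{-\delta T}N(T)\to r/\delta$.

\section{Structural results for the transfer operator}\label{sec.operator}

No assumption on the length spectrum is made in this section. Throughout, we write $s=\sigma+it$ with $\sigma,t\in\R$.

\subsection{Construction of the operator}
Let $\lambda=\delta+2c$ and let $A=\{g\in\G:|g|\le R\}$, where $R\ge K+1$ will be fixed shortly. Then $A=A^{-1}$ and $S\subset A$. Define
\[
Z(x)=\sum_{g\in A}e^{-\lambda b_g(x)}+e^{\lambda R}\one_A(x)
\]
and
\begin{equation}\label{eq.L}
L_sf(x)=\sum_{g\in A}w_{g,s}(x)f(gx),\qquad\text{where }\ w_{g,s}(x)=\frac{e^{(\lambda-s)b_g(x)}}{Z(gx)}.
\end{equation}
The Markov chain of the introduction has transition probabilities $e^{-\lambda b_g(x)}/Z(x)$, and the last term of $Z$ accounts for the killing. We will only need formula \eqref{eq.L}.

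We claim that $Z\ge e^{\lambda(R-3K-1)}$ everywhere. This is clear on $A$. If $|x|>R$, take a chain $x_0,\dots,x_m$ for $x$ and let $i=\lfloor R-K\rfloor\le m$. Then $g=x_i^{-1}$ lies in $A$ and $|gx|\le m-i+K\le|x|-R+3K+1$, which proves the claim. Since $b_g\le R$ for $g\in A$, it follows that
\[
L_\sigma\one\le e^{\lambda(3K+1)}e^{-\sigma R}\,\#A\qquad\text{for }\sigma\le\lambda.
\]
We have $\#A=O(e^{(\delta+c/4)R})$ as $R\to\infty$. We can therefore fix $R$ so that
\begin{equation}\label{eq.half}
L_\sigma\one\le\tfrac12\qquad\text{for }\ \delta+c/2\le\sigma\le\delta+2c.
\end{equation}
From now on constants may depend on $R$.

Let $\Omega$ be the strip $\delta-c/2<\sigma<\delta+c$. By Lemma \ref{lem.holder}(1), $Z$ and $1/Z$ lie in $\Bc$, and $s\mapsto w_{g,s}$ is a holomorphic $\Bc$-valued function with derivative $-b_gw_{g,s}$. Thus $L_s$ is a holomorphic family of bounded operators on $\Bc$, and for $s\in\Omega$
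\begin{equation}\label{eq.weights}
\|w_{g,s}\|_\infty\le C,\qquad[w_{g,s}]\le C(1+|t|),\qquad\|\partial_sL_s\|\le C(1+|t|).
\end{equation}

\begin{lemma}\label{lem.basic}
Let $f\in\Bc$. For $\sigma>\delta$ we have
\begin{equation}\label{eq.identity}
\sum_{x\in\G}e^{-s|x|}(f-L_sf)(x)=\Lambda_s(f),\qquad\text{where }\ \Lambda_s(f)=e^{\lambda R}\sum_{x\in A}\frac{e^{-s|x|}f(x)}{Z(x)}.
\end{equation}
For $s\in\Omega$ we have
\begin{equation}\label{eq.LY}
\|L_sf\|\le\tfrac12\|f\|+C(1+|t|)\|f\|_\infty.
\end{equation}
\end{lemma}

\begin{proof}
For $\sigma>\delta$ the sums below converge absolutely. Substituting $y=gx$, so that $b_g(x)=-b_{g^{-1}}(y)$, we find
\[
\sum_{x\in\G}e^{-s|x|}L_sf(x)=\sum_{y\in\G}\frac{e^{-s|y|}f(y)}{Z(y)}\sum_{g\in A}e^{-\lambda b_{g^{-1}}(y)}.
\]
The inner sum equals $Z(y)-e^{\lambda R}\one_A(y)$, which gives \eqref{eq.identity}.

Now let $s\in\Omega$, $x\in\G$ and $a\in S$. Then
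\begin{align*}
e^{c|x|}\,|L_sf(xa)-L_sf(x)|
&\le\|f\|_\infty\sum_{g\in A}[w_{g,s}]+[f]\sum_{g\in A}w_{g,\sigma}(x)e^{c|x|-c|gx|}\\
&\le C(1+|t|)\|f\|_\infty+[f]\,L_{\sigma+c}\one(x).
\end{align*}
By \eqref{eq.half} the last term is at most $\frac12[f]$. As $\|L_sf\|_\infty\le C\|f\|_\infty$, we obtain \eqref{eq.LY}.
\end{proof}

By \eqref{eq.LY}, Lemma \ref{lem.holder}(3) and Hennion's theorem, $I-L_s$ is Fredholm of index zero for $s\in\Omega$. It is therefore invertible whenever it is injective. By \eqref{eq.half} this is the case for real $s\in[\delta+c/2,\delta+c)$. The analytic Fredholm theorem now shows that
\[
u_s=(I-L_s)^{-1}\one
\]
is a meromorphic $\Bc$-valued function on $\Omega$. Taking $f=u_s$ in \eqref{eq.identity} gives
\begin{equation}\label{eq.eta}
\eta(s)=\Lambda_s(u_s).
\end{equation}
Since $\Lambda_s$ is a finite sum, this formula continues $\eta$ meromorphically to $\re s>\delta-c/2$.

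\subsection{The leading eigenfunction}
We next describe what happens at $s=\delta$.

\begin{proposition}\label{prop.pole}
There is a real function $h\in\Bc$ with $\inf h>0$ and $L_\delta h=h$. Moreover, $\eta$ has a simple pole with positive residue at $\delta$.
\end{proposition}

The proof uses the following Harnack inequality, which takes the place of all connectivity arguments.

\begin{lemma}\label{lem.harnack}
There is $D>0$ with the following property. If $\sigma\in[\delta,\delta+c]$, $\e\ge0$ and $v:\G\to[0,\infty)$ satisfy $L_\sigma v\le v+\e$, then
\[
v(gy)\le e^{D(|g|+1)}\bigl(v(y)+\e\bigr)\qquad\text{for all }g,y\in\G.
\]
\end{lemma}

\begin{proof}
The weights $w_{a,\sigma}$ with $a\in S$ and $\sigma\in[\delta,\delta+c]$ have a common lower bound $w_0>0$. Keeping only one term of $L_\sigma v(y)$, we get $w_0v(ay)\le v(y)+\e$, and so
\[
v(ay)+\e\le(1+w_0^{-1})\bigl(v(y)+\e\bigr).
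\]
Write $g$ as a product of at most $|g|+K$ elements of $S$ and iterate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.pole}]
By Landau's theorem and \eqref{eq.eta}, $u_s$ has a pole at $\delta$. It has none in $[\delta+c/2,\delta+c)$, so it has a largest real pole $\delta'\ge\delta$ in $\Omega$. On the interval $(\delta',\delta+c)$ the function $u_\sigma$ is real and satisfies $u_\sigma=\one+L_\sigma u_\sigma$. Hence $u_\sigma\ge0$ implies $u_\sigma\ge1$, and the continuous function $\sigma\mapsto\inf u_\sigma$ omits the values in $[0,1)$. For $\sigma\ge\delta+c/2$ we have $u_\sigma=\sum_{n\ge0}L_\sigma^n\one\ge1$ by \eqref{eq.half}. Therefore $u_\sigma\ge1$ on the whole interval. If $k$ is the order of the pole at $\delta'$, then
\[
h=\lim_{s\to\delta'}(s-\delta')^ku_s
\]
is a non-zero, non-negative element of $\Bc$ with $L_{\delta'}h=h$.

We show that $\inf h>0$. Given $x,y\in\G$, choose $a$ as in Lemma \ref{lem.geom}(2). Lemmas \ref{lem.holder}(2) and \ref{lem.harnack} give
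\[
h(x)-Ce^{-c|x|}\le h(xay)\le e^{D(|x|+K+1)}h(y).
\]
If $\inf h=0$, then taking the infimum over $y$ shows that $H(x)=e^{c|x|}h(x)$ is bounded. But $L_{\delta'+c}H=H$ by \eqref{eq.L}, so \eqref{eq.half} forces $H=0$, a contradiction.

It follows from \eqref{eq.eta} that $(s-\delta')^k\eta(s)\to\Lambda_{\delta'}(h)>0$ as $s\to\delta'$. As $\eta$ is holomorphic on $\re s>\delta$, we conclude that $\delta'=\delta$.

It remains to see that $k=1$. We have $L_\delta^n\one\le\sup h/\inf h$ for all $n$. Also, $L_\sigma^n\one(x)$ is a positive linear combination of real exponentials in $\sigma$. For $\sigma=\delta+\theta c$ with $0<\theta<1$, H\"older's inequality and \eqref{eq.half} therefore give
\[
L_\sigma^n\one\le(L_\delta^n\one)^{1-\theta}(L_{\delta+c}^n\one)^{\theta}\le C\,2^{-\theta n}.
\]
Iterating $u_\sigma=\one+L_\sigma u_\sigma$, we get $u_\sigma=\sum_{n\ge0}L_\sigma^n\one\le C/\theta$. Hence $k=1$.
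\end{proof}

\subsection{Translation lengths and the critical line}
The following estimate is the link between $L_s$ and the length spectrum.

\begin{proposition}\label{prop.line}
Let $\gamma\in\G$ have translation length $\ell=\ell_d[\gamma]>0$. There are $C,\nu>0$ such that
\[
|e^{it\ell}-1|^{\nu}\,\|f\|\le C(1+|t|)^{\nu+1}\,\|f-L_{\delta+it}f\|\qquad\text{for all }t\in\R\text{ and }f\in\Bc.
\]
\end{proposition}

\begin{proof}
Constants in this proof may depend on $\gamma$. Put $s=\delta+it$, $\tau=1+|t|$ and $\nu=2+D|\gamma|/(c\ell)$. We may assume that $f\ne0$, and we scale $f$ so that $\varphi=f/h$ has $\|\varphi\|_\infty=1$. Take any $\e>\|f-L_sf\|$. It suffices to bound the left-hand side by $C\tau^{\nu+1}\e$. By \eqref{eq.LY} we have $\|f\|\le C\tau+2\e$, which settles the case $\e\ge1$. So suppose that $\e<1$. Then $\|f\|$ and $\|\varphi\|$ are at most $C\tau$, and it is enough to prove that
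\begin{equation}\label{eq.goal}
|e^{it\ell}-1|\le C\tau\e^{1/\nu}.
\end{equation}

We first show that $F(x)=e^{-it|x|}\varphi(x)$ is almost constant on a large set. Choose $y\in\G$ with $|F(y)|\ge1-\e$, and multiply $f$ by a constant of modulus one so that $F(y)$ is real and positive. By \eqref{eq.L} we have $L_\delta(hF)(x)=e^{-it|x|}L_sf(x)$, and this differs from $(hF)(x)$ by at most $\e$. Since $L_\delta h=h$, the non-negative function $v=h\,(1-\re F)$ satisfies
\[
L_\delta v\le v+\e\quad\text{and}\quad v(y)\le C\e.
\]
As $|F|\le1$, we also have $|F-1|^2\le2(1-\re F)\le Cv$. Lemma \ref{lem.harnack} now gives
\begin{equation}\label{eq.flat}
|F(gy)-1|\le Ce^{D|g|/2}\e^{1/2}\qquad\text{for all }g\in\G.
\end{equation}

We next find a point at which left multiplication by $\gamma$ rotates $F$ by almost $e^{-it\ell}$. Let $n\ge0$, choose $a$ by applying Lemma \ref{lem.geom}(2) to the pair $\gamma^n,y$, and set $z=\gamma^nay$. Subadditivity gives $|\gamma^n|\ge n\ell$. Hence every $\psi\in\Bc$ satisfies
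\begin{equation}\label{eq.three}
|\psi(z)-\psi(\gamma^n)|+|\psi(\gamma^{n+1})-\psi(\gamma^n)|+|\psi(\gamma z)-\psi(\gamma^{n+1})|\le Ce^{-c\ell n}[\psi].
\end{equation}
Indeed, the first two terms are bounded by Lemma \ref{lem.holder}(2), with $r=K$ and $r=2|\gamma|$ respectively, and the third is the first term for the function $\psi(\gamma\,\cdot)$.

Take $\psi=b_\gamma$ in \eqref{eq.three}. The middle term shows that $b_\gamma(\gamma^n)=|\gamma^{n+1}|-|\gamma^n|$ converges at the rate $O(e^{-c\ell n})$. Its Ces\`aro means are $|\gamma^n|/n$, so its limit is $\ell$. The first term then gives $|\gamma z|-|z|=\ell+O(e^{-c\ell n})$. Taking $\psi=\varphi$ gives $\varphi(\gamma z)=\varphi(z)+O(\tau e^{-c\ell n})$. Together these yield
\[
|F(\gamma z)-e^{-it\ell}F(z)|\le C\tau e^{-c\ell n}.
\]
Comparing this with \eqref{eq.flat} for $g=\gamma^na$ and $g=\gamma^{n+1}a$, we obtain
\[
|e^{it\ell}-1|\le C\tau e^{-c\ell n}+Ce^{D|\gamma|n/2}\e^{1/2}.
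\]
Finally, let $n=\lfloor\log(1/\e)/(\nu c\ell)\rfloor$. The first term is then at most $C\tau\e^{1/\nu}$. Since $D|\gamma|=(\nu-2)c\ell$, the second is at most $C\e^{1/\nu}$. This proves \eqref{eq.goal}.
\end{proof}

\section{Proofs of main results}\label{sec.proofs}

\begin{proof}[Proof of Theorem \ref{thm.series}]
The continuation is given by \eqref{eq.eta}, and the pole at $\delta$ is described in Proposition \ref{prop.pole}. Let $t\ne0$. The length spectrum is not contained in $(2\pi/t)\Z$, so some $\gamma$ has $e^{it\ell_d[\gamma]}\ne1$. By Proposition \ref{prop.line} the operator $I-L_{\delta+it}$ is injective, and hence invertible. Thus $u_s$ and $\eta(s)$ are holomorphic at $\delta+it$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.count}]
The first statement follows from Theorem \ref{thm.series} and the Wiener--Ikehara theorem, with $C_0=\delta^{-1}\operatorname{Res}_{s=\delta}\eta(s)$.

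Suppose now that $\ell_1,\ell_2>0$ are translation lengths and that $\beta=\ell_1/\ell_2$ is badly approximable with exponent $\alpha$. In particular $\beta$ is irrational, so the length spectrum is automatically non-arithmetic. Put $\Delta(t)=\max_{j=1,2}|e^{it\ell_j}-1|$. For large $|t|$, let $p$ and $q$ be integers nearest to $|t|\ell_1/2\pi$ and $|t|\ell_2/2\pi$. Both rounding errors are at most $\Delta(t)$, so $|q\beta-p|\le(1+\beta)\Delta(t)$. As $1\le q\le C|t|$, it follows that
\[
\Delta(t)\ge C^{-1}|t|^{1-\alpha}.
\]
Proposition \ref{prop.line}, applied to whichever of the two elements attains this maximum, shows that $\|(I-L_{\delta+it})^{-1}\|$ grows at most polynomially as $|t|\to\infty$. By \eqref{eq.weights}, \eqref{eq.eta} and the identity $\partial_su_s=(I-L_s)^{-1}(\partial_sL_s)u_s$, so do $\eta(\delta+it)$ and $\eta'(\delta+it)$.

A standard smoothing argument turns these bounds into an error term. Let $E(T)=e^{-\delta T}N(T)-C_0$ for $T>0$, and let $E(T)=0$ for $T\le0$. By the first statement $E$ is bounded. For $\re z>0$,
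\[
G(z):=\int_0^\infty E(T)e^{-zT}\,dT=\frac{\eta(\delta+z)}{\delta+z}-\frac{C_0}{z}.
\]
The poles at $0$ cancel, so $G$ is holomorphic on a neighbourhood of $\re z\ge0$. By the previous paragraph there is $M\ge0$ such that
\[
|G(it)|+|G'(it)|\le C(1+|t|)^M\qquad\text{for all }t\in\R.
\]
Letting $\re z$ decrease to $0$ shows that $t\mapsto G(it)$ is the Fourier transform of the tempered distribution $E$.

Fix a smooth probability density $\rho$ supported in $[-1,1]$. For $0<\e<1$ let $E_\e(T)=\int E(T-\e r)\rho(r)\,dr$. This continuous function has Fourier transform $G(it)\widehat\rho(\e t)$, where $\widehat\rho$ is a Schwartz function. Fourier inversion and one integration by parts give, for $T>0$,
\[
|E_\e(T)|\le\frac1{2\pi T}\int_\R\Bigl|\frac{d}{dt}\bigl(G(it)\widehat\rho(\e t)\bigr)\Bigr|\,dt\le\frac{C}{T\e^{M+1}}.
\]
Since $N$ is non-decreasing, for $T>2$ we have
\[
e^{-2\delta\e}\bigl(C_0+E_\e(T-\e)\bigr)\le C_0+E(T)\le e^{2\delta\e}\bigl(C_0+E_\e(T+\e)\bigr).
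\]
Therefore $|E(T)|\le C\e+CT^{-1}\e^{-M-1}$. Choosing $\e=T^{-1/(M+2)}$ proves the second statement with $\kappa=1/(M+2)$.
\end{proof}

\end{document}
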